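\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DL}{\langle\!\langle}
\newcommand{\DR}{\rangle\!\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{\bf Theta Series, Rigidity and Quasi-Modularity\\ for Elliptic Orbifold Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shen and Zhou that the ancestor Gromov-Witten correlation functions of the quotients of elliptic curves by $\mu_r$, $r=1,2,3,4,6$, are quasi-modular forms for $\Gamma(r)$ of an explicit weight. For $r=3,4,6$ the three-point functions are theta series. The WDVV equations are linear in the $n$-point functions once the lower ones are known, and we show that this linear system is injective at every point of the upper half plane. Modularity therefore passes from $n=3$ to all $n$. No differential equation is solved, and neither mirror symmetry nor Getzler's relation is used.
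\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Topological string theory predicts that the Gromov-Witten (GW) potentials of a Calabi-Yau target have modular properties \cite{BCOV}. For an elliptic curve they are quasi-modular forms \cite{Dij,KZ,OP}. The same holds for the other compact Calabi-Yau orbifolds of dimension one, namely $\PP^1_{2,2,2,2}$, $\PP^1_{3,3,3}$, $\PP^1_{4,4,2}$ and $\PP^1_{6,3,2}$. We know of two earlier routes to this result.

The first is due to Milanov and Ruan \cite{MR}, and covers the three orbifolds with three singular points. It uses primitive forms for simple elliptic singularities, the Givental-Teleman formula and the mirror theorem of Krawitz and Shen \cite{KS}. The modular groups were determined in \cite{MS}, and a cycle-valued version is in \cite{MRS}.

The second is due to Shen and Zhou \cite{SZ}, who build on Satake and Takahashi \cite{ST} and on \cite{KS}. It covers all cases. They list $3$, $6$, $12$ and $32$ basic correlation functions for the four orbifolds, and match the nonlinear differential equations for these functions with Ramanujan identities. They then compute the remaining genus zero functions, obtain genus one from Getzler's relation, and finish with the $g$-reduction. The computations are long, and for the last two orbifolds they are partly omitted. The genus zero potential of $\PP^1_{6,3,2}$ has more than $200$ monomials \cite{ST}.

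In this paper we prove the theorem of Shen and Zhou, with the same groups and weights, without these computations. For the orbifolds with three singular points, the only genus zero functions we compute have three insertions. The others are controlled by two elementary properties of the small quantum product. Of the proof in \cite{SZ} we keep the last step, the $g$-reduction. We do not need, and do not reprove, the equivalence with Ramanujan identities.

\subsection{The targets and their correlation functions}

Write $\ee(x)=e^{2\pi ix}$. For $r\in\{1,2,3,4,6\}$ put $\zeta=\ee(1/r)$ and
\[
\X_r=[\E/\mu_r],\qquad \E=\CC/\Lambda ,
\]
where $\Lambda=\ZZ[\zeta]$ if $r\geq3$, and $\Lambda$ is any lattice otherwise. The Chen-Ruan cohomology is
\[
H=\CC\mathbf 1\oplus V\oplus\CC P ,
\]
where $P$ is the class of a general point. For $r=1$ we have $V=H^1(\E)$. For $r\geq2$ we have $V=V_1\oplus\dots\oplus V_{r-1}$, where $V_j$ is the space of $\mu_r$-invariant functions on the fixed point set
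\[
\E^{\zeta^j}=\Lambda_j/\Lambda,\qquad \Lambda_j=(1-\zeta^j)^{-1}\Lambda .
\]
The \emph{twisted sectors} are the characteristic functions of the orbits. The Poincar\'e pairing of $a\in V_j$ with $b\in V_{r-j}$ is $(a,b)=\frac1r\sum_z a(z)b(z)$. The dimensions of $V_1,\dots,V_{r-1}$ are
\[
(4),\quad(3,3),\quad(2,3,2),\quad(1,2,2,2,1)\qquad\text{for } r=2,3,4,6 .
\]
Let $|\phi|$ be half the Chen-Ruan degree of $\phi$. It equals $0$, $j/r$, $1/2$, $1$ on $\mathbf 1$, $V_j$, $H^1(\E)$, $P$.

For $2g-2+n>0$ let $\Omega_{g,n}(\phi_1,\dots,\phi_n)\in H^*(\Mbar_{g,n})[[q]]$ be the GW class of $\X_r$, in which maps of degree $d$ are weighted by $q^d$. We use its standard properties \cite{CR,AGV}: the unit, divisor and splitting axioms, and the WDVV equations. The \emph{ancestor correlation functions} are
\[
\DL\phi_1\psi_1^{k_1},\dots,\phi_n\psi_n^{k_n}\DR_{g,n}
=\int_{\Mbar_{g,n}}\Omega_{g,n}(\phi_1,\dots,\phi_n)\prod_{i=1}^n\psi_i^{k_i}.
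\]
As $c_1(\X_r)=0$, a class $\omega$ of complex degree $\deg\omega$ pairs trivially with $\Omega_{g,n}(\phi_1,\dots,\phi_n)$ unless
\begin{equation}\label{dim}
\deg\omega=2g-2+\sum_{i=1}^n\bigl(1-|\phi_i|\bigr).
\end{equation}
Throughout, $q=\ee(\tau/r)$ with $\tau$ in the upper half plane $\mathcal H$. By the divisor axiom, inserting $P$ in a correlation function without $\psi$-classes amounts to applying $\theta=q\,d/dq$.

\subsection{Rigidity and modularity in genus zero}

Let $r\geq2$. We call $j$ the \emph{degree} of an element of $V_j$. Let $\mathcal S_n$ be the space of symmetric $n$-linear forms on $V$ that vanish on homogeneous arguments unless their degrees add up to $r(n-2)$. By \eqref{dim},
\[
F_n(a_1,\dots,a_n)=\DL a_1,\dots,a_n\DR_{0,n},\qquad n\geq3,
\]
is a power series with coefficients in $\mathcal S_n$. Define $R\in\mathcal S_4$ and $G_n\in\mathcal S_n[[q]]$ by
\[
R(a,b,c,d)=(a,b)(c,d)+(a,c)(b,d)+(a,d)(b,c),\qquad
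G_n=F_n+\delta_{n,4}\,\frac r{12}E_2(\tau)R ,
\]
where $E_k$ is the Eisenstein series of weight $k$ with constant term $1$.

\begin{thm}\label{thmG}
For $r=3,4,6$ and $n\geq3$, the components of $G_n$ are holomorphic modular forms of weight $n-2$ for $\Gamma(r)$.
\end{thm}

The proof has two parts. The first is that $F_3$ is a theta series, on which $\SL$ acts through isometries of $V$. This goes back to the study of strings on orbifolds: see \cite{HV,DFMS} for the theta series and \cite{LMN,LLW} for the action. In GW theory, Hong and Shin \cite{HS1} count the maps contributing to $F_3$, apart from one type for $r=6$ that they treat heuristically. We include complete proofs.

The second part, Proposition \ref{rigid}, says that $G_n$ is the unique solution of a linear system at \emph{every} $\tau\in\mathcal H$. Its proof starts by moving factors between insertions, as in the reconstruction theorems of \cite{KM,KS,IST}. Those theorems concern formal series in $q$, and do not by themselves exclude poles in $\mathcal H$ or at the other cusps. To our knowledge the pointwise statement, and its use to prove modularity, are new. The splitting off of a multiple of $R$ comes from Dubrovin's inversion symmetry \cite{Dub}; see \cite{MoS}.

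The pillowcase $\X_2$ is handled by counting sublattices, as in \cite{HS2}. Together these results give all of genus zero.

\begin{thm}\label{thm0}
Let $r\in\{1,2,3,4,6\}$. Suppose that $T$ of the classes $\phi_1,\dots,\phi_n$ lie in $V$, that $D$ of them equal $P$, and that the others equal $\mathbf 1$. Then $\DL\phi_1,\dots,\phi_n\DR_{0,n}$ is a quasi-modular form of weight $T+2D-2$ for $\Gamma(r)$.
\end{thm}

\subsection{Modularity in all genera}

In genus one only $\DL P\DR_{1,1}$ is needed. We find it by lifting maps to $\E$, as Satake and Takahashi \cite{ST} do for the pillowcase. The $g$-reduction of \cite{FSZ}, applied as in \cite{KS,SZ}, then gives the main theorem.

\begin{thm}[{Shen-Zhou \cite[Theorem 1.3]{SZ}}]\label{main}
With $r$, $\phi_i$, $T$ and $D$ as in Theorem \ref{thm0}, every ancestor correlation function $\DL\phi_1\psi_1^{k_1},\dots,\phi_n\psi_n^{k_n}\DR_{g,n}$ of $\X_r$ is a quasi-modular form of weight $T+2D+2g-2$ for $\Gamma(r)$.
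\end{thm}

For $r=1$ we allow odd insertions, since they occur in the splitting axiom.

\subsection*{Outline of the paper}

Section \ref{sec2} computes $F_3$ and its transformation law. Section \ref{sec3} proves Theorems \ref{thmG} and \ref{thm0}. Section \ref{sec4} proves Theorem \ref{main}.

\section{Theta series and three-point functions}\label{sec2}

\subsection{Modular forms and theta series}

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ put $(f|_k\gamma)(\tau)=(c\tau+d)^{-k}f(\gamma\tau)$. Modular forms are holomorphic on $\mathcal H$ and at the cusps. We use three classical facts. See \cite{KZ,Zag} for the first two and \cite[Section 3.1]{Eb} for the third.

\begin{itemize}
\item[(M1)] The quasi-modular forms for $\Gamma(r)$ are the homogeneous elements of $M_*(\Gamma(r))[E_2]$. The derivative $\partial=\frac1{2\pi i}\frac d{d\tau}=\theta/r$ preserves this ring and raises weights by $2$, and $12\,\partial E_2=E_2^2-E_4$. The Serre derivative $\vartheta_k=\partial-\frac k{12}E_2$ satisfies $(\vartheta_kf)|_{k+2}\gamma=\vartheta_k(f|_k\gamma)$ for all holomorphic $f$ and all $\gamma\in\SL$.

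\item[(M2)] Let $r\geq3$, and let $m$ be the degree of the map $X(r)\to X(1)$ of compact modular curves. A nonzero modular form of weight $k$ for $\Gamma(r)$ has $km/12$ zeros on $X(r)$, counted with multiplicity. Each $\SL$-orbit in $\mathcal H$ gives at least $m/3$ points of $X(r)$.

\item[(M3)] Let $L$ be an even positive definite lattice of rank $2$ and level $N$, with bilinear form $B$ and dual $L^*$. For a function $\nu$ on $L^*/L$, the series $\Theta_\nu=\sum_{v\in L^*}\nu(v)\,\ee(\tau B(v,v)/2)$ is a modular form of weight $1$ for $\Gamma(N)$, and
\[
\Theta_\nu(-1/\tau)=-i\tau\,\Theta_{\hat\nu}(\tau),\qquad
\hat\nu(u)=|L^*/L|^{-1/2}\sum_{v\in L^*/L}\nu(v)\,\ee(B(u,v)).
\]
\end{itemize}

\subsection{Counting triangles}

A map from an orbifold curve to $\X_r$ is a $\mu_r$-cover $C$ of the curve together with an equivariant map $f\colon C\to\E$. The cover is branched only at the orbifold points, and these are markings or nodes.

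\begin{lem}\label{domain}
A stable map to $\X_r$ contracts every rational component whose normalization has at most two orbifold points. In particular, if $2g-2+n>0$, its domain is a stable pointed curve.
\end{lem}

\begin{proof}
A cover of $\PP^1$ with at most two branch points is a union of rational curves, and every map from a rational curve to $\E$ is constant.
\end{proof}

In the rest of this section $r\in\{3,4,6\}$, and $s=\operatorname{Im}\zeta$ is the area of $\E$. Fix positive integers $j_1\leq j_2\leq j_3$ with sum $r$. Put $\alpha_i=j_i/r$ and
\[
\lambda_1=1-\zeta^{j_1},\quad \lambda_2=\zeta^{j_1}-\zeta^{j_1+j_2},\quad \lambda_3=\zeta^{j_1+j_2}-1,\qquad
\lambda=\frac{\lambda_2\lambda_3}{\lambda_1},\quad N=2s|\lambda| .
\]
Then $\lambda_i\in(1-\zeta^{j_i})\mu_r$, so $\Lambda_{j_i}=\lambda_i^{-1}\Lambda$ and $|\lambda_i|=2\sin\pi\alpha_i$. There are four possibilities:
\[
\renewcommand{\arraystretch}{1.25}
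\begin{array}{c|cccc}
(\alpha_1,\alpha_2,\alpha_3)&(\frac13,\frac13,\frac13)&(\frac14,\frac14,\frac12)&(\frac16,\frac16,\frac23)&(\frac16,\frac13,\frac12)\\ \hline
r&3,\ 6&4&6&6\\
|\lambda|&\sqrt3&2&\sqrt3&2\sqrt3\\
N&3&4&3&6
\end{array}
\]
In each case $j_1$ divides $j_2$ and $j_3$, so $\lambda_1$ divides $\lambda_2$ and $\lambda_3$. The two quotients add up to $-1$, so they are coprime and $\lambda_2\Lambda\cap\lambda_3\Lambda=\lambda\Lambda$. The table shows that $N$ divides $r$, and that $\lambda=i\epsilon|\lambda|$ for a unit $\epsilon$ of $\Lambda$.

For $a=(a_1,a_2,a_3)$ with $a_i\in V_{j_i}$, define a function on $\Lambda/\lambda\Lambda$ by
\[
\nu_a(v)=\sum_{p\in\Lambda_{j_1}/\Lambda}a_1(p)\,a_2(p+v/\lambda_2)\,a_3(p-v/\lambda_3).
\]

\begin{lem}\label{theta}
We have $\displaystyle F_3(a_1,a_2,a_3)=\frac1r\sum_{v\in\Lambda}\nu_a(v)\,\ee\bigl(\tau|v|^2/N\bigr)$.
\end{lem}

\begin{proof}
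By Lemma \ref{domain} the coarse domain is $\PP^1$, marked at $0,1,\infty$. The cover $C$ with monodromies $\zeta^{j_i}$ is unique and has automorphism group $\mu_r$. The invariant sections of $f^*T\E$ form a line bundle of degree $-\sum\alpha_i=-1$ on $\PP^1$, so there are no deformations and no obstructions. Hence each equivariant map $f\colon C\to\E$ counts with weight $1/r$.

Fix a sheet of $C$ over the half plane $\operatorname{Im}w>0$. On it, lift $f$ to a function $z(w)$, unique up to adding an element of $\Lambda$. In a local coordinate $t$ at the $i$-th marking, equivariance gives $z=z_i+t^{\alpha_i}\cdot(\text{holomorphic})$ with $z_i\in\Lambda_{j_i}$. So the ratio of $dz$ to $w^{\alpha_1-1}(1-w)^{\alpha_2-1}dw$ is holomorphic on $\PP^1$, hence constant. Thus $z$ is the Schwarz-Christoffel map onto a positively oriented triangle with angles $\pi\alpha_i$ at the vertices $z_i$. We allow the triangle to be a point.

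Conversely, take such a triangle with $z_i\in\Lambda_{j_i}$. The monodromy of its Schwarz-Christoffel map at the $i$-th marking is $z\mapsto\zeta^{j_i}z+(1-\zeta^{j_i})z_i$. Modulo $\Lambda$ this is $z\mapsto\zeta^{j_i}z$, so we obtain an equivariant map $C\to\E$.

We have $-\lambda_2/\lambda_3=e^{\pi i\alpha_1}\sin\pi\alpha_2/\sin\pi\alpha_3$. By the law of sines, the triangles up to translation by $\Lambda$ are therefore
\begin{equation}\label{triangle}
(z_1,z_2,z_3)=(p,\ p+v/\lambda_2,\ p-v/\lambda_3),\qquad p\in\Lambda_{j_1}/\Lambda,\quad v\in\Lambda .
\end{equation}
This triangle has area $|v|^2/(4|\lambda|)$. The domain consists of two copies of it, and $\X_r$ has area $s/r$. So the map has degree $r|v|^2/N$.
\end{proof}

\subsection{The action of the full modular group}

By an \emph{isometry} we mean a linear automorphism of $V$ that preserves the pairing and each $V_j$.

\begin{prop}\label{equiv}
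For every $\gamma\in\SL$ there is an isometry $\rho$ with $F_3|_1\gamma=\rho^*F_3$. The components of $F_3$ are modular forms of weight $1$ for $\Gamma(r)$, so for $\gamma\in\Gamma(r)$ one may take $\rho=\mathrm{id}$.
\end{prop}

\begin{proof}
With $B(u,v)=2\operatorname{Re}(u\bar v)/N$, the lattice $L=\lambda\Lambda$ is $A_2$, $A_1\oplus A_1$, $A_2$, $A_2(2)$ in the four cases. It has level $N$ and dual $\Lambda$. So $F_3(a)=\Theta_{\nu_a}/r$, and (M3) gives the second assertion. The matrices satisfying the first assertion form a group, so it suffices to treat two generators.

\emph{The map $\tau\mapsto\tau+1$.} It multiplies $q^d$ by $\zeta^d$. Counting the preimages of the origin under the map of coarse curves shows that $d\equiv\sum j_i\pmod r$, where the sum is over the markings sent to the origin. This also holds for constant maps. So we let $\rho$ multiply the value of $a\in V_j$ at the origin by $\zeta^j$, and leave its other values unchanged.

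\emph{The map $\tau\mapsto-1/\tau$.} Put $\chi(z)=\ee(\operatorname{Im}z/s)$. The lattice $\Lambda$ is self-dual for the pairing $\chi(uz)$. So we have a Fourier transform on $V_j$,
\[
\hat a(u)=|1-\zeta^j|^{-1}\sum_{z\in\Lambda_j/\Lambda}a(z)\,\chi\bigl((1-\zeta^j)uz\bigr).
\]
Since $a$ is invariant, we may multiply $1-\zeta^j$ here by any element of $\mu_r$. In particular the kernel for $V_{r-j}$ can be taken inverse to the kernel for $V_j$, so $a\mapsto\hat a$ is an isometry. Using the kernel $\chi(\lambda_iuz)$ for $a_i$, we find
\[
\nu_{\hat a}(u)=\frac1{|\lambda_1\lambda_2\lambda_3|}\sum_{z_i\in\Lambda_{j_i}/\Lambda}a_1(z_1)a_2(z_2)a_3(z_3)\,\chi\bigl(u(z_2-z_3)\bigr)\sum_{p\in\Lambda_{j_1}/\Lambda}\chi\Bigl(p\sum_i\lambda_iz_i\Bigr).
\]
The inner sum is $|\lambda_1|^2$ if $\sum\lambda_iz_i\in\lambda_1\Lambda$, and $0$ otherwise. In the first case we can change $z_1$ by an element of $\Lambda$ so that $\sum\lambda_iz_i=0$. As $\sum\lambda_i=0$, the surviving classes are exactly the triples \eqref{triangle}, with $v$ taken modulo $\lambda_2\Lambda\cap\lambda_3\Lambda=\lambda\Lambda$. For them $z_2-z_3=-v/\lambda$. Since $\chi(-uv/\lambda)=\ee(B(\epsilon\bar u,v))$, we get
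\[
\nu_{\hat a}(u)=\frac1{|\lambda|}\sum_{v\in\Lambda/\lambda\Lambda}\nu_a(v)\,\chi(-uv/\lambda)=\widehat{\nu_a}(\epsilon\bar u).
\]
The map $u\mapsto\epsilon\bar u$ preserves $\Lambda$ and $|u|$, so (M3) gives
\[
F_3(a_1,a_2,a_3)(-1/\tau)=-i\tau\,F_3(\hat a_1,\hat a_2,\hat a_3)(\tau).
\]
Finally put $\rho(a)=\ee\bigl(\frac{2j-r}{4r}\bigr)\hat a$ for $a\in V_j$. The scalar factors have product $1$ on $V_j\times V_{r-j}$, and product $-i$ on $V_{j_1}\times V_{j_2}\times V_{j_3}$. So $\rho$ is the required isometry.
\end{proof}

\section{From theta series to genus zero modularity}\label{sec3}

\subsection{The pillowcase $\X_2$}

For $r=2$ the space $\mathcal S_n$ is zero unless $n=4$. Let $\sigma(d)$ be the sum of the divisors of $d$. It is also the number of sublattices of index $d$ in $\Lambda$. Put $h(q)=-\frac1{24}+\sum_{d\geq1}\sigma(d)q^d$.

\begin{prop}\label{pillow}
For $r=2$ the components of $F_4$ are quasi-modular forms of weight $2$ for $\Gamma(2)$.
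\end{prop}

\begin{proof}
After a translation by a $2$-torsion point, the first marking goes to the origin. A double cover of $\PP^1$ with at most three branch points has at most two. So by Lemma \ref{domain} a nonconstant map has smooth domain. Then $C$ is an elliptic curve, the markings are its $2$-torsion points, and $f$ is an isogeny. The map is \'etale and has no automorphisms, so it counts once.

Thus in degree $d>0$ we count sublattices $\Lambda'\subset\Lambda$ of index $d$, together with an isomorphism $\mathbb F_2^2\cong\Lambda'/2\Lambda'$. The images of the markings are recorded by the induced linear map $\mathbb F_2^2\to\Lambda/2\Lambda$. There are $6$, $9$, $1$ linear maps of rank $2$, $1$, $0$. The group $\mathrm{GL}(\Lambda)\times\mathrm{GL}_2(\mathbb F_2)$ permutes those of a given rank transitively, so they give the same component of $F_4$. Call it $X$, $Z$, $Y$ respectively. The rank is $2$ exactly when $d$ is odd, and $0$ exactly when $\Lambda'\subset2\Lambda$.

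Constant maps contribute only to $Y$. Their moduli stack has degree $6$ over $\Mbar_{1,1}$, and the obstruction bundle is dual to the Hodge bundle, so they contribute $-6/24$. We obtain the formulas of \cite{ST}:
\[
X=\tfrac12\bigl(h(q)-h(-q)\bigr),\qquad Y=6h(q^4),\qquad 6X+9Z+Y=6h(q).
\]
Hence $X,Y,Z$ are linear combinations of $2E_2(2\tau)$, $\frac12E_2(\frac\tau2)$ and $\frac12E_2(\frac{\tau+1}2)$. Each of these differs from $E_2(\tau)$ by an $\SL$-translate of the form $2E_2(2\tau)-E_2(\tau)\in M_2(\Gamma(2))$.
\end{proof}

\subsection{The orbifolds $\X_3$, $\X_4$ and $\X_6$}

\subsubsection{The WDVV equations as a linear recursion}

We identify a symmetric $n$-linear form $A$ with the polynomial $A(v,\dots,v)/n!$ on $V$. Subscripts $a,b,c,d\in V$ denote directional derivatives, and $\nabla$ is the gradient for the pairing. For polynomials $A,B$ put
\[
[A,B]=(\nabla A_{ab},\nabla B_{cd})+(\nabla B_{ab},\nabla A_{cd}),\qquad
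\{A\}=(a,b)A_{cd}+(c,d)A_{ab}.
\]
These are $4$-linear forms in $a,b,c,d$ with polynomial coefficients. We regard them \emph{modulo forms that are totally symmetric in $a,b,c,d$}. With $F=\sum_{n\geq3}F_n$, the WDVV equations with all insertions in $V$ say that
\begin{equation}\label{wdvv}
\tfrac12[F,F]+\{\theta F\}=0 .
\end{equation}
The first term comes from the part $V\otimes V$ of the diagonal class, and the second from $\mathbf 1\otimes P+P\otimes\mathbf 1$.

We have $\nabla R_{ab}=(a,b)v+(a,v)b+(b,v)a$. In $[R,A]$ the terms containing one of $(a,v),\dots,(d,v)$ add up to a totally symmetric form. By Euler's identity, the other terms give
\[
[R,A]=(n-2)\{A\}\qquad\text{for $A$ homogeneous of degree $n$.}
\]
Now substitute $F=G+uR$ in \eqref{wdvv}, where $G=\sum G_n$ and $u=-rE_2/12$. The result is
\[
\tfrac12[G,G]+\sum_n\{\theta G_n+(n-2)uG_n\}+(\theta u+u^2)\{R\}=0 .
\]
By (M1), $\theta+(n-2)u=r\vartheta_{n-2}$ and $\theta u+u^2=r^2E_4/144$. For $n\geq4$ the part of degree $n-3$ in $v$ is therefore
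\begin{equation}\label{rec}
[F_3,G_n]=-\frac12\sum_{\substack{k+l=n+3\\ k,l\geq4}}[G_k,G_l]-r\{\vartheta_{n-3}G_{n-1}\}-\delta_{n,5}\frac{r^2}{144}E_4\{R\}.
\end{equation}
The right side involves only $G_3,\dots,G_{n-1}$.

\subsubsection{Two properties of the quantum product}

Fix $\tau\in\mathcal H$, and define a commutative product on $V$ by $(ab,c)=F_3(a,b,c)(\tau)$. It is associative by the constant term of \eqref{wdvv}. It is the small quantum product with the $P$-component dropped. Thus $V_iV_j\subset V_{i+j}$, where $V_j=0$ for $j\geq r$.

\begin{lem}\label{algebra}
For every $\tau\in\mathcal H$ the following hold.
\begin{itemize}
\item[\rm(a)] $V_j=V_1V_{j-1}$ for all $j>r/3$.
\item[\rm(b)] A degree-preserving linear map $\varphi\colon V\to V$ with $\varphi(ab)=a\varphi(b)$ for all $a,b$ is a scalar.
\end{itemize}
\end{lem}

\begin{proof}
In each case we define a modular form $\delta$ for $\Gamma(r)$, and prove (a) and (b) when $\delta(\tau)\neq0$. Note that $\varphi$ satisfies $a\varphi(b)=b\varphi(a)$. Once (a) is known, it suffices to show that $\varphi$ is a scalar in degrees at most $r/3$.

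\emph{$r=3$.} Let $x_1,x_2,x_3$ be the twisted sectors in $V_1$, and $x_1^*,x_2^*,x_3^*$ the dual basis of $V_2$. Modulo $\Lambda$, the points \eqref{triangle} coincide if $v\in\lambda\Lambda$ and are distinct otherwise. So there are forms $\alpha,\beta$ of weight $1$ with $x_i^2=\alpha x_i^*$ and $x_jx_k=\beta x_i^*$ whenever $\{i,j,k\}=\{1,2,3\}$. Put $\delta=\beta(\alpha^3-\beta^3)$. Then (a) holds because $\beta\neq0$. Write $\varphi(x_i)=\sum_jm_{ij}x_j$. The relation $x_i\varphi(x_j)=x_j\varphi(x_i)$ gives $m_{ii}=m_{jj}$ and $\alpha m_{ji}=\beta m_{ik}$. Applying the last equation three times gives $\alpha^3m_{ji}=\beta^3m_{ji}$, so $m_{ji}=0$.

\emph{$r=4$.} Let $\delta$ be the determinant of the product map $\operatorname{Sym}^2V_1\to V_2$. An element $a\in V_1$ orthogonal to $V_1V_2$ satisfies $aV_1=0$, so $a=0$. This proves (a). For a basis $a,b$ of $V_1$, the relation $a\varphi(b)=b\varphi(a)$ holds in $\operatorname{Sym}^2V_1$. This forces $\varphi$ to be a scalar on $V_1$.

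\emph{$r=6$.} Let $x\in V_1$ and $w\in V_4$ be the twisted sectors at the origin, and put $\delta=F_3(x,x,w)\det(x\colon V_2\to V_3)$. Multiplication by $x$ is injective on $V_1$ and $V_2$. Hence the adjoint maps $V_4\to V_5$ and $V_3\to V_4$ are surjective, as is $V_2\to V_3$. This proves (a). If $\varphi(x)=\kappa x$ and $y\in V_2$, then $x\varphi(y)=\kappa xy$, so $\varphi(y)=\kappa y$.

The form $\delta$ has weight $4$, $3$, $3$ respectively. We check that it is nonzero and vanishes at $q=0$. The constant term of our product is the orbifold cup product. On the twisted sectors of lowest degree at the three orbifold points, $F_3=q+O(q^2)$ by Lemma \ref{theta}; the leading term is the identity map of $\X_r$. So for $r=3$ we have $\alpha=\frac13+O(q)$ and $\beta=q+O(q^2)$. For $r=4,6$, use the bases given by twisted sectors. The two matrices are then $\operatorname{diag}(1,1,0)$ and $\operatorname{diag}(1,0)$ modulo $q$, with last diagonal entry $2q+O(q^2)$. Also $F_3(x,x,w)=\frac16+O(q)$. In all cases $\delta$ vanishes to order exactly one at $q=0$.

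By (M2), $\delta$ has at most $m/3$ zeros on $X(r)$, and one of them is a cusp. So every $\SL$-orbit in $\mathcal H$ contains a point where $\delta\neq0$. By Proposition \ref{equiv}, the products at two points of one orbit differ by an isometry and a nonzero scalar. Hence (a) and (b) hold on the whole orbit.
\end{proof}

\subsubsection{Rigidity}

\begin{prop}\label{rigid}
For every $\tau\in\mathcal H$ and $n\geq4$, the linear map $K\mapsto[F_3(\tau),K]$ is injective on $\mathcal S_n$.
\end{prop}

\begin{proof}
Suppose that $K\neq0$ lies in the kernel. Then
\begin{equation}\label{lin}
K(ab,c,d,\dots)+K(a,b,cd,\dots)=K(ac,b,d,\dots)+K(a,c,bd,\dots),
\end{equation}
where the dots stand for the same $n-3$ further arguments. Choose $\xi\in V_k$ with $\ell=K(\xi,\dots)\neq0$ and $k$ as large as possible. For $a=\xi$ the first term on each side of \eqref{lin} vanishes, so
\[
\ell(b,cd,\dots)=\ell(bd,c,\dots).
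\]
That is, factors can be moved freely between the $n-1$ arguments of $\ell$.

Using Lemma \ref{algebra}(a), move factors into the last argument for as long as possible. We obtain homogeneous arguments on which $\ell\neq0$, with $n-2$ of them of degree at most $r/3$. The last argument and $\xi$ have degree less than $r$. So $r(n-2)<\frac r3(n-2)+2r$, which forces $n=4$.

The degrees of the three arguments of $\ell$ now add up to $2r-k>r$, so one of them exceeds $r/3$. By (a), we find $\ell(x,b,c)\neq0$ with $x\in V_1$ and $b,c$ homogeneous. One of $b,c$ has degree at least $r/2$. By (a) again, we find $\ell(x,x',c')\neq0$ with $x'\in V_1$. The degree $2r-k-2$ of $c'$ is at most $r-1$, so $k=r-1$.

For each $x\in V_1$ we can therefore write $\ell(x,b,c)=(\varphi_x(b),c)$ with $\varphi_x$ degree-preserving. Moving factors gives $\varphi_x(ab)=a\varphi_x(b)$. By Lemma \ref{algebra}(b),
\[
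\ell(x,b,c)=\kappa(x)\,(b,c)
\]
for a nonzero linear form $\kappa$ on $V_1$. The symmetry of $\ell$ gives $\kappa(x)x'=\kappa(x')x$ for all $x,x'\in V_1$. So $V_1$ is a line $\CC x$, and $r=6$.

By (a), $\xi=xb$ for some $b\in V_4$. Since $\dim V_4>\dim V_5$, there is a nonzero $c\in V_4$ with $xc=0$. Choose $d\in V_2$ with $(c,d)\neq0$. The products $cd$ and $bd$ vanish, since they have degree $6$. Apply \eqref{lin} with $a=x$ and with $x$ as the further argument. It reduces to $0=K(\xi,c,d,x)=\kappa(x)(c,d)$, a contradiction.
\end{proof}

\subsection{Conclusion in genus zero}

\begin{proof}[Proof of Theorem \ref{thmG}]
Fix $\gamma$ and $\rho$ as in Proposition \ref{equiv}. We show by induction on $n$ that $G_n$ converges for $|q|<1$ and that
\begin{equation}\label{law}
G_n|_{n-2}\gamma=\rho^*G_n .
\end{equation}
For $n=3$ this is known. Let $n\geq4$, and let $B_n$ be the right side of \eqref{rec}. It converges for $|q|<1$ by induction.

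Regard \eqref{rec} as a linear system for the formal series $G_n$, and let $0<|q_0|<1$. By Proposition \ref{rigid}, the matrix of the system has a minor of size $\dim\mathcal S_n$ that does not vanish at $q_0$. By Cramer's rule, $G_n$ is the Taylor series at $0$ of a meromorphic function on the unit disc that is regular at $q_0$. This function does not depend on $q_0$, so it is holomorphic on the disc.

The operations $[\ ,\ ]$ and $\{\ \}$ and the form $R$ are built from the pairing, so they are compatible with $\rho^*$. By induction and (M1), $B_n|_{n-1}\gamma=\rho^*B_n$. Applying $|_{n-1}\gamma$ and $\rho^*$ to \eqref{rec} therefore gives
\[
[F_3|_1\gamma,\ G_n|_{n-2}\gamma]=[F_3|_1\gamma,\ \rho^*G_n].
\]
Proposition \ref{rigid}, at the point $\gamma\tau$, now yields \eqref{law}.

For $\gamma\in\Gamma(r)$ we take $\rho=\mathrm{id}$, so $G_n$ transforms with weight $n-2$. For arbitrary $\gamma$, equation \eqref{law} shows that $G_n|_{n-2}\gamma$ is a power series in $q$. Hence $G_n$ is holomorphic at every cusp.
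\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}]
If some insertion is $\mathbf 1$, the function vanishes unless $n=3$, and then it is the pairing of the other two insertions. This constant can be nonzero only if $T+2D=2$, as required.

Suppose that no insertion is $\mathbf 1$. For $r=1$ all maps are constant, so the function is zero or the integral of a triple cup product, which vanishes for degree reasons. For $r\geq2$ it vanishes by \eqref{dim} if $T\leq2$, and it is a component of $\theta^DF_T$ otherwise. The components of $F_T$ are quasi-modular of weight $T-2$ by Theorem \ref{thmG} and Proposition \ref{pillow}. Each $\theta$ raises the weight by $2$.
\end{proof}

\section{From genus zero to all genera}\label{sec4}

\subsection{Genus one: lifting to the elliptic curve}

\begin{prop}\label{one}
For $r=1,2,3,4,6$ we have $\DL P\DR_{1,1}=-E_2(\tau)/24$.
\end{prop}

\begin{proof}
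For $r=1$ this is classical \cite{Dij}: there are $\sigma(d)$ isogenies of degree $d$ onto $\E$, and constant maps contribute $-1/24$.

In general, consider a nonconstant stable map of genus one whose only marking is untwisted. By Lemma \ref{domain} its domain is smooth, so the cover $C$ is unramified. The stabilizer in $\mu_r$ of a component of $C$ acts freely on this curve of genus one, hence by translations. So it fixes the nonzero form $f^*dz$. But $\mu_r$ acts on $f^*dz$ through a faithful character. Thus the stabilizer is trivial, and so is the cover.

It follows that the maps with nontrivial cover are constant maps to orbifold points. They form an open and closed locus, on which the pullback of $P$ vanishes. Its complement is the quotient by $\mu_r$ of the moduli stack of stable maps to $\E$, with the same obstruction theory. Composition with $\E\to\X_r$ multiplies degrees by $r$. The pullback of $P$ to $\E$ is $r$ times the point class, which cancels the factor $1/r$ from the quotient. Hence $\DL P\DR_{1,1}=h(q^r)=-E_2(\tau)/24$.
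\end{proof}

\begin{rem}
For $r=2$ this agrees with \cite{ST}. The formula in \cite[Theorem 4.2]{SZ} has $-1/12$ in place of $-1/24$ for $r\geq2$. The constant plays no role in Theorem \ref{main}.
\end{rem}

\subsection{Higher genus: reduction to the boundary}

We use the following general theorem on the moduli of curves. It is due to Faber and Pandharipande \cite{FP} and refines work of Ionel \cite{Io}. Another proof is in \cite{CGJZ}.

\begin{quote}\itshape
Let $n\geq1$. Every tautological class of degree at least $\max(g,1)$ on $\Mbar_{g,n}$ is a linear combination of push-forwards, under the gluing maps, of tautological classes on $\Mbar_{g-1,n+2}$ and of exterior products of tautological classes on the spaces $\Mbar_{g_1,n_1+1}\times\Mbar_{g_2,n_2+1}$ with $g_1+g_2=g$ and $n_1+n_2=n$.
\end{quote}

\begin{proof}[Proof of Theorem \ref{main}]
For $n=0$ the function vanishes by \eqref{dim}, so let $n\geq1$. Put $w(\phi)=0,1,2$ for $\phi=\mathbf 1$, $\phi\in V$, $\phi=P$ respectively, so that $\sum w(\phi_i)=T+2D$. We show by induction on $3g-3+n$ that
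\[
I=\int_{\Mbar_{g,n}}\omega\cdot\Omega_{g,n}(\phi_1,\dots,\phi_n)
\]
is quasi-modular of weight $2g-2+\sum w(\phi_i)$ for $\Gamma(r)$, for every homogeneous tautological class $\omega$. We may assume \eqref{dim}, which implies $\deg\omega\geq2g-2$.

Suppose first that $\deg\omega<\max(g,1)$. Then $g\leq1$ and $\omega$ is a scalar. For $g=0$ we apply Theorem \ref{thm0}. For $g=1$, equation \eqref{dim} forces every $\phi_i$ to be $P$. By Proposition \ref{one}, $I$ is then a multiple of $\theta^{n-1}E_2$, which has weight $2n$.

Otherwise we apply the theorem quoted above and the splitting axiom. They express $I$ as a linear combination of integrals of the same kind over $\Mbar_{g-1,n+2}$, and of products of two such integrals over $\Mbar_{g_1,n_1+1}$ and $\Mbar_{g_2,n_2+1}$. These spaces have smaller dimension. The two new insertions are $\mathbf 1$ and $P$, or two elements of $V$, so their weights add up to $2$. Moreover
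\[
2(g-1)-2=(2g_1-2)+(2g_2-2)=2g-4 .
\]
By induction every term is quasi-modular of weight $2g-2+\sum w(\phi_i)$. Taking $\omega=\prod\psi_i^{k_i}$ proves the theorem.
\end{proof}

\end{document}
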